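\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\begin{document}

\title{A Short Proof that 1-Planar Graphs Have Geometric Thickness Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{1-Planar Graphs Have Geometric Thickness Two}
\institute{}
\maketitle

\begin{abstract}
A graph is 1-planar if it has a drawing with at most one crossing on
every edge. Brandenburg proved that such a graph has a straight-line
drawing with red and black edges in which crossing edges differ in
color, and every edge with more than two crossings is crossed only by
edges with a common vertex. His drawing uses numbers with
$O(n\log n)$ digits and is computed in linear time from a 1-planar
drawing. We give a short proof of this theorem, including both bounds.
Every triconnected component is drawn by the same explicit
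coordinates, and the components are joined by a projective map.
\end{abstract}

\section{Introduction}

Every planar graph can be drawn without crossings and with straight
edges, by the theorem of Wagner, F\'ary and Stein
\cite{wagner,fary,stein}. De Fraysseix et al.~\cite{fpp} obtained such
drawings on a grid of quadratic size from a canonical ordering and the
shift method. Kant \cite{kant} extended both tools to triconnected
planar graphs, where they produce convex faces.

The situation changes if every edge may be crossed once, that is, for
\emph{1-planar} drawings and graphs. Thomassen \cite{thomassen}
characterized the 1-planar drawings that can be straightened by two
forbidden configurations. A new embedding does not always help, since
1-planar graphs with $n$ vertices have up to $4n-8$ edges \cite{pt},
whereas straight-line 1-planar drawings have at most $4n-9$
\cite{didimo}. For triconnected graphs, Alam et al.~\cite{abk}
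straightened all edges but one.

The \emph{geometric thickness} of a graph is the least number of edge
colors for which some straight-line drawing has no crossing within a
color. It can be arbitrarily larger than the \emph{thickness}, where
edges may be curves \cite{eppstein}. A 1-planar graph obviously has
thickness at most two. Brandenburg \cite{brandenburg} proved the same
bound for geometric thickness. Moreover, his drawings are
\emph{tri-fan-crossing}: if an edge has three or more crossings, then
the edges crossing it form a \emph{fan}, that is, they have a common
vertex. His proof distinguishes three types of triconnected components.
For the hardest type, it modifies the shift method, splits the
component into four subgraphs at a separating triangle, and repairs the
drawing by moving vertices. Components are then inserted into faces by
scaling and further shifts, which requires bounds on the lengths of
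edge segments.

We prove the same theorem with one construction for all components. It
needs neither shifts nor separating triangles, and its analysis rests
on one inequality. A projective map then makes the insertion of a
component the same at every edge. Apart from the linear bound on the
number of edges, the only result that we use is Kant's canonical
ordering.

Several ideas come from earlier work. From \cite{brandenburg} we keep
the plan of letting one outer diagonal of each component cross a fan
while the edges at one base vertex stay black. Sending an outer vertex
far away along a sloped line, and tilting the edges next to it, also
goes back to Lemma~3 there. Our decomposition is a variant of the one
by Didimo et al.~\cite{dlmm}. Fixing the $x$-coordinates in advance and
then placing each vertex high enough is a known way to use a canonical
ordering \cite{bp,dl}, and our rapidly growing heights resemble the
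stretched grid of Bukh et al.~\cite{bmn}.

Section~\ref{sect:prelim} recalls canonical orderings and decomposes a
1-planar graph into triconnected pieces. In Section~\ref{sect:main}, we
first draw one piece and then put the pieces together.

\section{Preliminaries}\label{sect:prelim}

As in \cite{brandenburg}, the input is a simple graph $G$ with $n$
vertices and a 1-planar drawing in which adjacent edges do not cross,
and an arithmetic operation on coordinates counts as one step. In a
\emph{straight-line} drawing, the vertices are distinct points and no
vertex lies in the interior of an edge. The drawing is \emph{biplanar}
if its edges are colored red and black so that crossing edges have
different colors.

Let $H$ be a triconnected plane graph, and let $uv$ and $ut$ be two
edges of its outer face. Kant \cite{kant} showed that a
\emph{canonical ordering} of $H$ exists and can be computed in linear
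time. This is a partition of the vertices into \emph{buckets}
$V_1=\{u,v\},V_2,\ldots,V_K=\{t\}$ with the following properties, where
$H_k$ is the subgraph induced by $V_1\cup\dots\cup V_k$.
\begin{itemize}
\item For $k\ge2$, the outer face of $H_k$ is bounded by a cycle
through the edge $uv$. The rest of this cycle is the \emph{contour}
$C_k$, a path from $u$ to $v$. The contour $C_1$ is the edge $uv$.
\item For $k\ge2$, the bucket $V_k$ is a single vertex or a path whose
vertices have degree two in $H_k$. Its neighbors in $H_{k-1}$ lie on
$C_{k-1}$, and we call the first and the last of them its left and
right \emph{attachments}. The contour $C_k$ arises from $C_{k-1}$ by
replacing the part strictly between the attachments by $V_k$.
\item Every vertex other than $t$ has a neighbor in a later bucket.
\end{itemize}
In particular, the inner faces of $H_k$ are faces of $H$.

A \emph{diagonal} of a quadrangular face is a pair of opposite vertices
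of that face. A \emph{skeleton} is a connected multigraph $H$, embedded
on the sphere, in which every face is bounded by a cycle of length
three or four, and no diagonal has the same ends as an edge or as
another diagonal. Let $H^\times$ be $H$ with all diagonals added as
edges. A \emph{piece} is a simple triconnected skeleton with a
quadrangle $(u,t,s,v)$ chosen as its outer face. The ordered pair
$(u,v)$ is its \emph{base}. Since $vt$ and $us$ are diagonals, every
piece has the following property.
\begin{enumerate}
\item[(P)] The vertices $v$ and $t$ are not adjacent, and no inner face
contains both $u$ and $s$.
\end{enumerate}

\begin{lemma}\label{lem:tree}
Let $G$ be connected with $n\ge2$. From a 1-planar drawing of $G$ one
can compute in linear time a rooted tree of pieces $H$, of total size
$O(n)$, so that $G$ is a subgraph of the union of the graphs
$H^\times$. If $H$ has outer face $(u,t,s,v)$ and a child $H'$ with
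base $(a,b)$, then
\begin{enumerate}[(i)]
\item $ab$ is an edge of $H$, it is the base of no other child of $H$,
and $a\notin\{v,t\}$;
\item the pieces in the subtree of $H'$ share only the vertices $a$ and
$b$ with the remaining pieces.
\end{enumerate}
\end{lemma}

\begin{proof}
Surround every pair of crossing edges by a cycle of four new uncrossed
edges that run closely along them, and delete the pair. Parallel edges
are allowed. The pair now forms the diagonals of a quadrangular face.
Put a new vertex into every other face and join it to all corners of
that face. Finally, if a diagonal of a quadrangle has the same ends as
an edge, then insert the other diagonal as an edge. The remaining
diagonals and the inserted ones are distinct edges of the simple graph
$G$. Hence, the result is a skeleton $S$ with $G\subseteq S^\times$. It
has size $O(n)$, since $G$ has $O(n)$ edges \cite{pt}.

If two edges of $S$ are parallel, then cut the sphere along the cycle
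they form, and close each of the two discs by gluing these edges
together. No face changes, so we obtain two skeletons that have just
one edge and its ends in common. Repeat this until all parts are
simple. Their total size is $O(n)$, since they partition the faces of
$S$. By induction on the cuts, the parts can be listed, starting with
any of them, so that each further part meets the union of the earlier
ones in just one edge and its ends. This edge is its base, and its
parent is the last earlier part containing this edge. Thus siblings
have different bases. A vertex that a part shares with an earlier part
also belongs to its parent, which gives (ii). The base of the root is
any of its edges.

Now process the parts from the root downward. Direct the base $(u,v)$
of a part as required by (i), which is possible by (P) for its parent.
Choose a face at $uv$ as the outer face. If this is a triangle
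$(u,z,v)$, then add a new path $u,t,s,v$ inside it, join $t$ and $s$ to
$z$, and choose the quadrangle $(u,t,s,v)$. The result $H$ is still a
simple skeleton.

It remains to show that $H$ is triconnected. It has at least four
vertices, and it is biconnected since its faces are bounded by cycles.
Suppose that $H-\{p,q\}$ is disconnected. Then $p$ has neighbors in all
its components. If two consecutive edges at $p$ lead to different
components, then the face between them contains $q$, so it is a
quadrangle with diagonal $pq$. Going around $p$, we find at least one
such face if $pq$ is an edge, and at least two otherwise. Both are
impossible in a skeleton.

For the running time, radix sort finds the diagonals that are parallel
to edges. It also finds the classes of parallel edges, each in its
cyclic order around one end. Gluing every edge of a class to its
successor performs all cuts at once, and a graph search then lists the
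parts. \qed
\end{proof}

\section{Straight-line Biplanar Drawings}\label{sect:main}

The diagonals of an inner quadrangle cause no trouble if the quadrangle
is strictly convex. For the two diagonals of the outer face, we draw a
piece as in Fig.~\ref{fig:idea}(a). Then $vt$ is uncrossed, and $us$
separates $t$ from all other vertices, so that it is crossed by a fan.
A child with base $(a,b)$ is drawn along the edge $ab$, with all its
vertices except $b$ very close to $a$. If $us$ crosses $ab$, then it
merely crosses more edges of the same fan, see Fig.~\ref{fig:idea}(b).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,
  dot/.style={circle,fill=black,inner sep=1.2pt}]
\fill[black!12] (0,0)--(5,0)--(2.9,1.4)--cycle;
\draw (0,0)--(5,0)--(2.9,1.4)--(1.8,3)--cycle;
\draw[dashed] (5,0)--(1.8,3);
\draw (1.8,3)--(1.5,0.3) (1.8,3)--(2.2,0.6);
\draw[red,thick,dashed] (0,0)--(2.9,1.4);
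\node[dot,label=left:$u$] at (0,0) {};
\node[dot,label=right:$v$] at (5,0) {};
\node[dot,label=above:$t$] at (1.8,3) {};
\node[dot,label=below:$s$] at (2.9,1.4) {};
\node[dot] at (1.5,0.3) {};
\node[dot] at (2.2,0.6) {};
\node at (2.5,-0.6) {(a)};
\begin{scope}[shift={(6.8,1.4)}]
\fill[black!12] (0,0)--(1.5,0.5)--(1.5,-0.5)--cycle;
\draw[dotted] (0,0)--(1.5,0.5)--(5,0)--(1.5,-0.5)--cycle;
\draw (0,0)--(5,0) (1.25,0.28)--(5,0) (1.1,-0.2)--(5,0);
\draw[red,thick,dashed] (2.7,-1)--(3.1,1);
\node[above] at (3.1,1) {$us$};
\node[dot,label=left:$a$] at (0,0) {};
\node[dot,label=right:{$b=t$}] at (5,0) {};
\node[dot] at (1.25,0.28) {};
\node[dot] at (1.1,-0.2) {};
\node at (0.8,-0.7) {$T_{ab}$};
\node at (2.5,-2) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A piece with its outer diagonals drawn dashed. The inner
vertices lie in the shaded triangle. (b) A child with base $(a,b)$.
Its other vertices lie in $T_{ab}$, and its edges lie in the dotted
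sliver.}
\label{fig:idea}
\end{figure}

\begin{lemma}\label{lem:piece}
Let $H$ be a piece with $m$ vertices and outer face $(u,t,s,v)$. In
$O(m)$ time one can compute a planar straight-line drawing of $H$ with
strictly convex inner faces, so that
\begin{enumerate}[(i)]
\item $s$ is in the interior of the triangle $(u,v,t)$, and every inner
vertex is in the interior of the triangle $(u,v,s)$;
\item $u=(0,0)$, $v=(1,0)$, all other vertices lie in
$[\frac15,\frac25]\times[0,\frac1{10}]$, and all coordinates are
multiples of $1/N$ for an integer $N$ with $10\le N\le10m^{4m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a canonical ordering $V_1=\{u,v\},\ldots,V_K=\{t\}$, and let
$s\in V_j$. The outer edge $sv$ lies on $C_k$ for all $k\ge j$. Hence,
$v$ is the right attachment of $V_j$ and of no later bucket. By (P),
$u$ is not an attachment of $V_j$.

\smallskip\noindent\emph{Coordinates.}
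Start with the list $u,v$, and insert each further bucket, in its order
along the contour, immediately before its right attachment. Every
contour is a sublist of the final list, which has the form
$u,w_1,\ldots,w_{m-3},s,v$. Let $M=m^2$ and $L=M^K$, and set
\[
x(u)=-L,\qquad x(w_i)=i,\qquad x(s)=L,\qquad x(v)=4L .
\]
Then every contour is $x$-monotone. Set $y(u)=y(v)=0$ and $y(t)=L^2$.
For $w\in V_k$ with $1<k<K$, set
\[
y(w)=\begin{cases}
M^k & \text{if $u$ is an attachment of $V_k$,}\\
M^k\,x(w) & \text{otherwise.}
\end{cases}
\]
In particular, $y(s)=M^jL$. We claim the following for $k\ge2$.
\begin{enumerate}
\item[($*$)] Every $w\in V_k$ lies strictly above the line through any
two vertices $a,b$ of $H_{k-1}$, unless $\{a,b\}$ is $\{u,s\}$ or
$\{s,v\}$.
\end{enumerate}
This is clear for $\{a,b\}=\{u,v\}$. Otherwise, we may assume that
$1\le x(a)<m$. Every vertex $p$ of $H_{k-1}$ satisfies
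$0\le y(p)\le M^{k-1}|x(p)|$. With $d=|x(b)-x(a)|\ge1$, we get
$|y(b)-y(a)|\le M^{k-1}(x(a)+d)\le mM^{k-1}d$. So the line has slope at
most $mM^{k-1}$ in absolute value, and its height at $x(w)$ is less
than
\[
mM^{k-1}\bigl(1+|x(w)-x(a)|\bigr).
\]
This is at most $M^k\le y(w)$ if $w\ne s$, and at most $M^kL=y(s)$ if
$w=s$, which proves ($*$). The two exceptional pairs do not occur among
the vertices of $H_{k-1}$ on a face created by $V_k$. For $\{u,s\}$
this is (P), and for $\{s,v\}$ it holds because no bucket after $V_j$
is attached to $v$.

\smallskip\noindent\emph{Faces.}
We show by induction that $H_k$ is drawn between $uv$ and $C_k$,
without crossings and with strictly convex inner faces.

Suppose that $V_k$ has more than one vertex. Since the new face has at
most four vertices, it is a quadrangle $(a,w,w',b)$, where
$V_k=\{w,w'\}$, $ab$ is an edge of $C_{k-1}$, and
$x(a)<x(w)<x(w')<x(b)$. By ($*$), $w$ and $w'$ are above the line $ab$.
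Conversely, $a$ and $b$ are strictly below the line $ww'$. Indeed, if
$a\ne u$, then this line is $y=M^kx$, and $x(a),x(b)>0$. If $a=u$, then
it is $y=M^k$, and $y(b)<M^k$ because $b\ne s$ by (P). So the new face
is strictly convex and lies above $ab$.

Suppose that $V_k=\{w\}$, and consider the subpath of $C_{k-1}$ between
the attachments. By ($*$), $w$ is above the line of each of its edges.
Thus the subpath moves strictly counterclockwise around $w$, and it
never passes over $w$. So $w$ sees all of it, and the new edges cross
nothing. Let $(a,b,c,w)$ be a new quadrangle, where $a,b,c$ are
consecutive on $C_{k-1}$. By ($*$), $w$ is above the lines $ab$, $bc$
and $ac$. For strict convexity, it remains to show that $b$ is strictly
below the line $ac$. The vertex $b$ leaves the contour at this step and
is not adjacent to $w$, so all its neighbors are in $H_{k-1}$. Let
$V_i$ be the last bucket containing one of them. Then $b$ is in
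$H_{i-1}$, since it has a neighbor in a bucket after its own. As $b$ is
still on $C_i$, it is an attachment of $V_i$, and its two contour
neighbors do not change from $C_i$ to $C_{k-1}$. Hence, one of $a$ and
$c$ is in $V_i$ and the other is in $H_{i-1}$. By ($*$), $a$ is above
the line $bc$ or $c$ is above the line $ab$. Either statement says that
$b$ is below the line $ac$.

\smallskip\noindent\emph{The two triangles.}
An inner vertex $w$ has $0<x(w)<L$ and $0<y(w)<mM^{K-1}<L<y(s)/2$. The
line $us$ has height $y(s)/2$ at $x=0$, so $w$ is in the interior of
$(u,v,s)$. At $x(t)$, both lines $us$ and $sv$ have height less than
$2y(s)<L^2$. So $t$ is above both, and $s$ is in the interior of
$(u,v,t)$. This proves (i). The affine map
$(x,y)\mapsto\bigl((x+L)/(5L),\,y/(10L^2)\bigr)$ now gives (ii) with
$N=10L^2$. The list and the coordinates are computed in $O(m)$ steps.
\qed
\end{proof}

For a piece $H$ in the tree of Lemma~\ref{lem:tree}, let $G_H$ be the
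union of the graphs $F^\times$ over all pieces $F$ in the subtree of
$H$.

\begin{lemma}\label{lem:glue}
If $H$ has base $(u,v)$, then $G_H$ has a straight-line biplanar
drawing in which
\begin{enumerate}[(i)]
\item every red edge is crossed only by edges of one fan, and every
black edge is crossed at most twice;
\item every edge at $v$ is black and is crossed at most once;
\item $u=(0,0)$, $v=(1,0)$, and all other vertices lie in
$R=\{(x,y): |y|<x<\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $H$ by Lemma~\ref{lem:piece} and add all diagonals as straight
lines. By Lemma~\ref{lem:piece}(i), $vt$ is uncrossed and $us$ is
crossed only by edges at $t$. Every other crossing is between the two
diagonals of an inner quadrangle. Since $v$ and $t$ are not adjacent in
$H$, each inner quadrangle has a diagonal that contains neither of
them. Color one such diagonal red in each inner quadrangle, color $us$
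red, and color all other edges black. This drawing of $H^\times$ is
biplanar and satisfies (i)--(iii).

Take $N$ from Lemma~\ref{lem:piece} and let $\varepsilon=1/(4N^2)$. Any
two vertices of $H$ have distance between $1/N$ and $1$. Three
non-collinear vertices span a triangle of area at least $1/(2N^2)$,
whose heights and angles are therefore at least $4\varepsilon$. Hence,
disjoint edges of $H^\times$ have distance at least $4\varepsilon$, and
adjacent edges form an angle of at least $4\varepsilon$.

Let $H'$ be a child with base $(a,b)$, and draw $G_{H'}$ by induction.
Apply the projective map
\[
\varphi(x,y)=\frac{(\varepsilon x,\ \varepsilon^2y)}{1-x+\varepsilon x}.
\]
Its denominator is positive for $0\le x\le1$, so it preserves segments
and crossings in this strip. It fixes $(0,0)$ and $(1,0)$, and it maps
$R$ into the triangle $T=\{(x,y):|y|<\varepsilon x,\ x<\varepsilon\}$.
Then apply the orientation-preserving similarity $\sigma$ that takes
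$(0,0)$ to $a$ and $(1,0)$ to $b$. All vertices of $G_{H'}$ other than
$a$ and $b$ now lie in $T_{ab}=\sigma(T)$, and thus within distance
$2\varepsilon$ of $a$. Its edges lie in the convex hull of
$T_{ab}\cup\{a,b\}$, which we call the \emph{sliver} of $ab$. Do this
for all children. By Lemma~\ref{lem:tree}, we obtain a drawing of
$G_H$. The shared edge $ab$ is black in both drawings, and we count it
as an edge of the child.

The sliver of $ab$ lies within distance $\varepsilon^2$ of $ab$. Seen
from $a$ or from $b$, it deviates from $ab$ by an angle of less than
$\varepsilon$. So two slivers meet only in a common end vertex, and so
do the sliver of $ab$ and any other edge of $H^\times$ that does not
cross $ab$. If an edge of $H^\times$ does cross $ab$, then it is $us$,
and $b=t$ since $a\ne t$. In this case, $a$ has distance at least
$4\varepsilon$ from the line $us$, so $T_{ab}$ is strictly on the same
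side of this line as $a$. Thus $us$ crosses only those edges of
$G_{H'}$ that are incident to $t$. By (ii) for the child, they are
black and had at most one crossing before.

Hence, the drawing is biplanar and satisfies (i). A child contains $v$
only if $b=v$, and then its edges get no new crossings, which gives
(ii). For (iii), recall that $a\ne v$. If $a\ne u$, then $a$ lies in
the rectangle of Lemma~\ref{lem:piece}(ii), whose
$2\varepsilon$-neighborhood is contained in $R$. If $a=u$, then $ab$
has slope between $0$ and $\frac12$, and again $T_{ab}\subseteq R$.
\qed
\end{proof}

The theorem follows by applying Lemma~\ref{lem:glue} to the root and
multiplying out the maps.

\begin{theorem}[Brandenburg \cite{brandenburg}]\label{thm:main}
Every 1-planar graph with $n$ vertices has a straight-line drawing that
is biplanar and tri-fan-crossing. Its coordinates have $O(n\log n)$
digits, and it can be computed in linear time from a 1-planar drawing.
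\end{theorem}

\begin{proof}
Connected components can be drawn side by side, so let $G$ be connected
with $n\ge2$. Compute the tree of Lemma~\ref{lem:tree}, draw $G_H$ for
its root $H$ by Lemma~\ref{lem:glue}, and delete all vertices and edges
that are not in $G$. The drawing is biplanar. An edge with three or
more crossings is red, so it is crossed by a fan.

In homogeneous coordinates, the map $\sigma\circ\varphi$ from a child
to its parent is given by a $3\times3$ integer matrix with entries of
size $O(N^5)$, where $N$ belongs to the parent. The final position of a
vertex arises from its position in Lemma~\ref{lem:piece} by the product
of these matrices along the path to the root. A piece with $m$ vertices
contributes $O(\log N)=O(m\log m)$ digits, and the pieces have $O(n)$
vertices in total. So the coordinates are quotients of integers with
$O(n\log n)$ digits.

Lemmas~\ref{lem:tree} and~\ref{lem:piece} and the coloring take linear
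time in total. Going down from the root, the positions are computed
with one matrix product per piece and one matrix--vector product per
vertex of a piece. This takes $O(n)$ steps. \qed
\end{proof}

The coordinates can be made integers with $O(n\log n)$ digits. If $D$
bounds the homogeneous coordinates, then every vertex has distance at
least $D^{-3}$ from every edge not incident to it. So rounding to a
grid of mesh $D^{-3}/4$ does not change which edges cross.

Planar graphs have straight-line planar drawings and are recognized in
linear time. So we also recover both corollaries of \cite{brandenburg}.

\begin{corollary}
A non-planar 1-planar graph has thickness and geometric thickness two.
Hence, both parameters can be determined in linear time for 1-planar
graphs.
\end{corollary}

\section{Conclusion}

We have derived Brandenburg's theorem from explicit coordinates for a
triconnected piece and one projective map. The drawing departs from
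1-planarity only at one edge per piece: it is 1-planar after the
diagonals $us$ are removed. Our method does not answer the following
questions from \cite{brandenburg}.

(1) Does a grid of polynomial size suffice for straight-line biplanar
drawings of 1-planar graphs?

(2) How large can the geometric thickness of $k$-planar graphs be for
$k\ge2$?

\end{document}
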